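\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}

\title{Weak linkages and finite immersions in infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thomassen conjectured in 1980 that, for odd $k$, any $k$ pairs of vertices in a $k$-edge-connected graph can be joined by edge-disjoint paths. Huck showed that edge-connectivity $k+1$ is enough in finite graphs, and Assem and Richter recently carried his bound over to infinite graphs.

We prove that for every $k$, the least edge-connectivity guaranteeing such paths is the same for infinite graphs as for finite ones. So Thomassen's conjecture holds for all graphs if and only if it holds for finite graphs.

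This follows from an exact theorem on finite immersions. For odd $k$, every finite subgraph of a $k$-edge-connected graph $G$ extends to a finite $k$-edge-connected graph immersed in $G$. For even $k$ this can fail, and we characterise the graphs in which it does.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are loopless multigraphs of any cardinality, and paths and trails are finite. A graph is \emph{weakly $k$-linked} if for any $k$ pairs of vertices, not necessarily distinct, it has $k$ edge-disjoint paths, one joining each pair. Let $g(k)$ be the least integer such that every finite $g(k)$-edge-connected graph is weakly $k$-linked, and define $g_\infty(k)$ in the same way for all graphs. Thomassen's \emph{weak linkage conjecture} from 1980 \cite{Th80} predicts that the connectivity needed is the least odd integer that is at least $k$. For finite graphs this is known when $k\leq 4$ \cite{HKS,Mader,Okamura,Th80}. In general, the following theorem comes within one of it.

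\begin{thm}[Huck \cite{Huck} for finite graphs, Assem and Richter \cite{AR} for infinite graphs]
\label{thm_huck}
For odd $k$, every $(k+1)$-edge-connected graph is weakly $k$-linked.
\end{thm}

More than 30 years separate the two halves of this theorem. The terminals do lie in a finite subgraph in which they are pairwise highly connected, but the finite theorem asks for high connectivity between \emph{all} vertices. Simple planar graphs show that an infinite graph of arbitrarily large edge-connectivity need not have a finite $6$-edge-connected subgraph. In 2016, Ok, Richter and Thomassen \cite{ORT} obtained the bound $k+2$ for one-ended, locally finite graphs, and Assem and Richter reached Huck's bound in 2025. This left open whether $g_\infty(k)$ can exceed $g(k)$.

The natural substitute for a finite subgraph is a finite immersion, and so one asks how much edge-connectivity is lost in passing from an infinite graph to a finite immersed graph containing some prescribed vertices. Thomassen \cite{Th16} showed that $4k$ can be turned into $2k$. For locally finite graphs, Assem \cite{Assem23} turned $2k$ into $2k-1$ when there is just one end, and Assem and Richter \cite{AR} turned $2k+1$ into $2k$. Assem, Koloschin and Pitz \cite{AKP} kept connectivity $2k$ between the prescribed vertices when there are countably many ends, at the price of auxiliary vertices of degree~$3$. All of these results lose some connectivity. The recent proof of Nash-Williams' orientation conjectures \cite{AMM}, for which they were developed, goes around the question.

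In this note we answer it exactly. If the edge-connectivity is odd, nothing is lost, and if it is even, there is a single parity obstruction (Theorem~\ref{thm_immersion}). In Section~\ref{sec_linkage} we deduce that $g_\infty(k)=g(k)$ for all $k$. We do not decide the weak linkage conjecture for finite graphs.

\section{Boundary-linked sets and barriers}

For a set $X$ of vertices in a graph $G=(V,E)$, the \emph{boundary} $\delta(X)$ consists of the edges with exactly one endvertex in $X$, and $d(X)=|\delta(X)|$. For sets with finite boundary we have the standard relations
\begin{align}
d(X)+d(Y)&\geq d(X\cap Y)+d(X\cup Y), \label{eq_sub}\\
d(X)+d(Y)&= d(X\setminus Y)+d(Y\setminus X)+2\,\big|E\big(X\cap Y,\,V\setminus (X\cup Y)\big)\big|. \label{eq_posi}
\end{align}
We use the edge version of Menger's theorem only for finitely many paths, where it holds in all graphs.

In the rest of this section, $G$ is connected and locally finite. Two rays are \emph{equivalent} if infinitely many disjoint paths join them, and the equivalence classes are the \emph{ends} of $G$. An end \emph{lives in} a set $B$ with finite boundary if its rays have tails in $B$. It lies in the \emph{closure} of a set $U\subseteq V$ if every such $B$ in which it lives meets $U$. Recall that $G$ together with its ends is compact \cite[Proposition~8.6.1]{Diestel}.

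Following Thomassen, call a set $B\subsetneq V$ with finite boundary \emph{boundary-linked} to an end $\omega$ if $G[B]$ contains edge-disjoint rays $R_e\in\omega$, one for each $e\in\delta(B)$, such that $R_e$ starts at the endvertex of $e$ in $B$. Then $G[B]$ is connected: each of its components contains one of the rays, and only finitely many disjoint paths between two rays can leave $B$.

\begin{thm}[Thomassen {\cite[Theorem~1]{Th16}}]
\label{thm_thomassen}
Every finite non-empty set $S\subseteq V$ is contained in a finite set $S'$ such that $V\setminus S'$ has a partition into finitely many boundary-linked sets.
\end{thm}

For even connectivity we need some control over the ends to which these sets are linked.

\begin{thm}
\label{thm_decomposition}
Given any $U\subseteq V$, the partition in Theorem~\ref{thm_thomassen} can be chosen so that every part meeting $U$ is boundary-linked to an end in the closure of $U$.
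\end{thm}

\begin{proof}
Call $B$ \emph{optimal} for an end $\omega$ if it minimises $d(B)$ among the subsets of $V\setminus S$ in which $\omega$ lives. By \cite[Lemma~10]{BS}, this minimum is the largest number of edge-disjoint rays in $\omega$ starting in $S$. Each of these rays crosses $\delta(B)$ exactly once, so optimal sets are boundary-linked.

Let $\Omega$ be the set of ends in the closure of $U$. Since $\Omega$ is compact, there are $\omega_1,\ldots,\omega_n\in\Omega$ and sets $B_i$ optimal for $\omega_i$ such that every end in $\Omega$ lives in some $B_i$. Choose them with $n$ minimal, and let $i\neq j$. If $\omega_i$ lived in $B_j$, then $d(B_i\cap B_j)\geq d(B_i)$, so $B_i\cup B_j$ would be optimal for $\omega_j$ by \eqref{eq_sub}, contradicting the choice of $n$. Hence $\omega_i$ lives in $B_i\setminus B_j$ and $\omega_j$ lives in $B_j\setminus B_i$. By \eqref{eq_posi}, the set $B_i\setminus B_j$ is optimal for $\omega_i$ and may replace $B_i$. Doing this for all pairs in turn makes the $B_i$ disjoint.

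Only finitely many vertices of $U$ lie outside $B_1\cup\dots\cup B_n$, since infinitely many would accumulate at an end in $\Omega$ living in no $B_i$. Contract each $B_i$ to a vertex, and apply Theorem~\ref{thm_thomassen} to the finite set consisting of $S$, the contracted vertices and the remaining vertices of $U$. The resulting parts avoid $U$ and are boundary-linked also in $G$. Together with $B_1,\ldots,B_n$ they form the required partition.
\end{proof}

We shall use the next lemma twice, once inside the boundary-linked sets and once outside them.

\begin{lemma}
\label{lem_barrier}
Let $A\subseteq V$ be finite and non-empty, and let $m\geq 1$. There is a finite set $S\supseteq A$ such that for every component $K$ of $G-S$ there are $m$ disjoint connected subgraphs of $G[S\setminus A]$, each of which meets every $A$--$K$ path. We call them \emph{barriers} for $K$.
\end{lemma}

\begin{proof}
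Let $S_0=A$. Given a finite set $S_i$, choose in each of the finitely many components $C$ of $G-S_i$ a finite connected subgraph $L(C)$ containing all neighbours of $S_i$ in $C$. Add the vertices of these subgraphs to $S_i$ to obtain $S_{i+1}$, and put $S=S_m$. If $C_i$ is the component of $G-S_i$ containing $K$, then $L(C_0),\ldots,L(C_{m-1})$ are barriers for $K$.
\end{proof}

Part (i) of the following lemma is Thomassen's ray graph argument \cite{Th16}, also used in \cite{Assem23,AKP,ORT}. Part (iii) is a variant of the linking fan of Assem and Richter \cite[Proposition~3.1]{AR}. Paths are allowed to be trivial.

\begin{lemma}
\label{lem_rays}
Let $B\subsetneq V$ have finite boundary, let $Z\subseteq E$ be finite, and put $G'=G[B]-Z$. Let $R_1,\ldots,R_r$ be edge-disjoint rays in $G'$ that belong to one end $\omega$ of $G$, with first vertices $v_1,\ldots,v_r$.
\begin{enumerate}[label=\upshape(\roman*)]
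\item Define a graph $T$ on $\{1,\ldots,r\}$ by joining $i$ and $j$ if $G'$ has a $v_i$--$v_j$ path using no edge of any $R_h$ with $h\notin\{i,j\}$. Then $T$ is connected.
\item If $\{1,\ldots,r\}$ is partitioned into sets $I,J$ of equal size, then there is a bijection $\pi\colon I\to J$ such that $G'$ has edge-disjoint $v_i$--$v_{\pi(i)}$ paths for $i\in I$.
\item Suppose that $\omega$ lies in the closure of a set $U$, and that $d_G(X)\geq r$ for all $X\subseteq B$ meeting $U$. Then some $x\in B$ is joined to $v_1,\ldots,v_r$ by $r$ edge-disjoint paths in $G'$.
\end{enumerate}
\end{lemma}

Note that if $G$ is $k$-edge-connected and $r\leq k$, then (iii) applies with $U=V$.

\begin{proof}
(i) The rays are equivalent and $Z\cup\delta(B)$ is finite, so they all lie in one component of $G'$. Given a non-empty proper subset $I$ of $\{1,\ldots,r\}$, let $Q$ be a shortest path in $G'$ from some $R_i$ with $i\in I$ to some $R_j$ with $j\notin I$. Then $Q$ uses no edge of any of the rays. As $R_i\cup Q\cup R_j$ contains a $v_i$--$v_j$ path, $T$ has an edge leaving $I$.

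(ii) By (i), $T$ has an edge $ij$ with $i\in I$ and $j\in J$. Add the edges of the corresponding path to $Z$, discard $R_i$ and $R_j$, and use induction.

(iii) Let $A$ consist of $v_1,\ldots,v_r$ and all endvertices of edges in $Z\cup\delta(B)$. Apply Lemma~\ref{lem_barrier} with $m=r$, and let $K$ be the component in which $\omega$ lives. Every barrier for $K$ meets every $R_i$. Since $K$ and its barriers are connected, meet $B$ and avoid $A$, they lie in $G'$. Pick $x\in K\cap U$.

Add to $G'$ a new vertex $t$ and, for each $i$, a new edge $e_i=tv_i$. It suffices to find $r$ edge-disjoint $x$--$t$ paths. If there are none, some set $C$ of fewer than $r$ edges separates $x$ from $t$. Let $X$ be the vertex set of the component of $x$ after deleting $C$. Some $R_i+e_i$ and some barrier $L$ have no edge in $C$. Their union is connected and contains $t$, so $X$ avoids $L$. As $X$ is connected and meets $K$, it also avoids $A$. Therefore $\delta_G(X)\subseteq C$, contradicting $d_G(X)\geq r$.
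\end{proof}

\section{Finite immersions without loss of connectivity}

A graph $H$ with $V(H)\subseteq V(G)$ is \emph{immersed} in $G$ if there are edge-disjoint paths $P_e$ in $G$, for $e\in E(H)$, such that $P_e$ joins the endvertices of $e$. It is clearly enough to find trails in place of paths. A \emph{$k$-completion} of a finite subgraph $F\subseteq G$ is a finite $k$-edge-connected graph $H\supseteq F$ immersed in $G$ with $P_e=e$ for all $e\in E(F)$.

\begin{thm}
\label{thm_immersion}
Let $k\geq 2$, and let $G$ be a $k$-edge-connected graph. The following are equivalent.
\begin{enumerate}[label=\upshape(\alph*)]
\item Every finite subgraph of $G$ has a $k$-completion.
\item Either $k$ is odd, or every set $B\subseteq V(G)$ with finite odd boundary contains a vertex that is joined to $V(G)\setminus B$ by $k+1$ edge-disjoint paths.
\end{enumerate}
\end{thm}

The immersions in (a) can be made \emph{strong}, meaning that no $P_e$ has an inner vertex in $V(H)$. Indeed, if $P_{uv}$ passes through $w\in V(H)$, we may replace $uv$ by $uw$ and $wv$, which makes no cut of $H$ smaller.

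\begin{cor}
\label{cor_threshold}
Let $k\geq 3$. The least edge-connectivity of $G$ which guarantees that every finite set of vertices lies in a finite $k$-edge-connected graph immersed in $G$ is $k$ if $k$ is odd, and $k+1$ if $k$ is even.
\end{cor}

\begin{proof}
The upper bounds follow from the odd case of Theorem~\ref{thm_immersion}, and connectivity $k$ is clearly necessary. For even $k\geq 4$, let $G$ have vertex set $\mathbb Z\times\mathbb Z_{k+1}$, with $(i,j)$ joined to $(i+1,j)$ by one edge and to $(i,j+1)$ by $k/2-1$ edges. This graph is $k$-regular. A cut has at least $2(k-2)$ edges if it splits two of the levels $\{i\}\times\mathbb Z_{k+1}$, at least $(k-2)+2$ edges if it splits exactly one, and at least $k+1$ edges if it splits none. So $G$ is $k$-edge-connected.

Suppose that a finite $k$-edge-connected graph $H$ containing level $0$ is immersed in $G$. The paths $P_e$ use all $k$ edges at each vertex of $H$. Hence their union is a finite graph with all degrees even that contains the cut between levels $0$ and $1$. This is impossible, as that cut has $k+1$ edges.
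\end{proof}

Our proof of Theorem~\ref{thm_immersion} follows the scheme of \cite{Th16}, as developed in \cite{Assem23,AKP,AR}: contract the boundary-linked sets, and then replace pairs of edges at the contracted vertices by paths. To \emph{lift} two edges $su,sv$ of a finite graph $M$ is to replace them by a new edge $uv$, or to delete them if $u=v$. The pair is \emph{admissible} if afterwards any two vertices other than $s$ are still joined by $k$ edge-disjoint paths.

\begin{thm}[Lov\'asz {\cite[Problem~6.53]{Lovasz}}]
\label{thm_lovasz}
Let $k\geq 2$, and let $s$ be a vertex of even degree in a finite graph in which any two other vertices are joined by $k$ edge-disjoint paths. Then the edges at $s$ can be paired so that this remains true after lifting all the pairs.
\end{thm}

Lemma~\ref{lem_rays}(i) supplies a connected graph of pairs that can be replaced by paths. The obstacle met in \cite{Assem23,AKP,AR} is that all of these pairs may be non-admissible. The next theorem says that the graph is then covered by minimum cuts reaching all the way to $s$. We place barriers between $s$ and the prescribed vertices beforehand. They will force one of these cuts to separate $s$ from all the prescribed vertices, and then the whole side containing $s$ can be replaced by a single vertex.

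Call a set $X$ of vertices in a $k$-edge-connected graph \emph{tight} if $d(X)=k$.

\begin{thm}
\label{thm_lifting}
Let $k\geq 2$, let $M$ be a finite $k$-edge-connected graph, and let $s$ be a vertex with $d(s)\geq k+2$, or with $d(s)=k+1$ and $k$ odd. Suppose that the non-admissible pairs form a connected graph on the set of edges at $s$. Then every vertex of $M-s$ lies in a tight set of $M$ that contains a neighbour of $s$ but not $s$ itself.
\end{thm}

We prove Theorem~\ref{thm_lifting} in Section~\ref{sec_lifting}, after deriving Theorem~\ref{thm_immersion} from it. We need some familiar facts about tight sets.

\begin{obs}
\label{obs_tight}
In a $k$-edge-connected graph, a tight set and its complement both induce connected subgraphs. If $A$ is a non-empty set of vertices, then every tight set disjoint from $A$ lies in a maximal one, and these maximal sets are pairwise disjoint.
\end{obs}

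\begin{proof}
Every component of either side of the cut is incident with at least $k$ of its edges, so each side has just one component. The union of a chain of tight sets has at most $k$ boundary edges, since any finitely many of them lie in the boundary of one member. So Zorn's lemma applies. Finally, if two tight sets disjoint from $A$ meet, their union is tight by \eqref{eq_sub}.
\end{proof}

Say that a vertex $v\notin A$ is \emph{$A$-strong} if $d(X)\geq k+1$ for all sets $X\ni v$ disjoint from $A$. We will consider the following condition:
\begin{equation}
\label{eq_star}\tag{$*$}
\text{every set disjoint from $A$ with finite odd boundary has an $A$-strong vertex.}
\end{equation}

\begin{prop}
\label{prop_locfin}
Let $k\geq 2$, let $G$ be locally finite and $k$-edge-connected, and let $A$ be a finite set of at least two vertices. If $k$ is odd or \eqref{eq_star} holds, then $G[A]$ has a $k$-completion.
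\end{prop}

\begin{proof}
Let $S\supseteq A$ be given by Lemma~\ref{lem_barrier} with $m=k+1$. Let $U$ be the set of $A$-strong vertices, and apply Theorem~\ref{thm_decomposition} to obtain $S'\supseteq S$ and a partition of $V(G)\setminus S'$. For each part introduce a \emph{dummy} vertex $s$. Write $B(s)$ for the part and $\omega_s$ for the end to which it is linked. For $v\in S'$ put $B(v)=\{v\}$.

A \emph{model} is a finite graph $M$ whose vertex set consists of $S'$ and some of the dummies, with the following properties.
\begin{enumerate}[label=(M\arabic*)]
\item Every edge $e=uv$ of $M$ is assigned a trail $P_e$ in $G$ from $B(u)$ to $B(v)$ with no inner vertex in $S'$. These trails are edge-disjoint. We write $Z$ for the set of their edges.
\item $G[S']\subseteq M$, and $P_e=e$ for the edges of $G[S']$.
\item For every dummy $s$ of $M$ there are edge-disjoint rays of $\omega_s$ in $G[B(s)]-Z$, one for each edge $e$ at $s$, starting at the endvertex of $P_e$ in $B(s)$.
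\item $d_M(s)\equiv d_G(B(s))\pmod 2$ for every dummy $s$ of $M$.
\end{enumerate}
Contracting all the parts gives a $k$-edge-connected model. Let $M$ be a $k$-edge-connected model with as few edges as possible.

\begin{clm}
\label{clm_dummy}
Every dummy $s$ of $M$ lies in a tight set of $M$ disjoint from $A$, unless $k$ is even and $d_M(s)=k+1$.
\end{clm}

\begin{proof}
If $d_M(s)=k$, take $\{s\}$. So we may assume that $s$ satisfies the degree condition of Theorem~\ref{thm_lifting}. Let $T$ be the connected graph on the edges at $s$ obtained by applying Lemma~\ref{lem_rays}(i) to the rays in (M3).

Suppose that an edge $ef$ of $T$ is an admissible pair. Lift it, and assign to the new edge, if there is one, the trail formed by $P_e$, $P_f$ and the path from Lemma~\ref{lem_rays}(i). This path uses no edge of the other rays, so we obtain a model $M'$ with fewer edges. If $d_M(s)\geq k+2$, then $M'$ is $k$-edge-connected, contradicting the choice of $M$. Otherwise $k$ is odd and $s$ has even degree $k-1$ in $M'$. Lift all edges at $s$ as in Theorem~\ref{thm_lovasz}, and delete $s$. By Lemma~\ref{lem_rays}(iii), applied to the data of $M'$, the $k-1$ trails at $s$ can be extended edge-disjointly inside $B(s)$ to a common vertex. This provides trails for the new edges, whichever pairing was used. Again we have a $k$-edge-connected model with fewer edges, a contradiction.

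So no edge of $T$ is admissible. Pick $a\in A$. By Theorem~\ref{thm_lifting}, there is a tight set $X$ of $M$ that contains $a$ and a neighbour of $s$, but not $s$. We show that $A\subseteq X$, so that the complement of $X$ is as required.

As $G[B(s)]$ is connected, it lies in a component $K$ of $G-S$. By (M2), the $k+1$ barriers for $K$ are disjoint connected subgraphs of $M$. Every $A$--$s$ path $P$ in $M$ meets all of them. To see this, replace the edges of $P$ by their trails and join consecutive trails inside the connected sets $B(v)$. This gives an $A$--$K$ walk in $G$, and by (M1) all its vertices in $S'$ lie on $P$.

Since $M[X]$ is connected, there is an $a$--$s$ path whose vertices other than $s$ lie in $X$. Hence $X$ meets all $k+1$ barriers. One of them has no edge in $\delta_M(X)$, and so is contained in $X$. Now $M-X$ is connected, contains $s$ and avoids this barrier. Therefore it avoids $A$.
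\end{proof}

By Observation~\ref{obs_tight}, the maximal tight sets of $M$ disjoint from $A$ are pairwise disjoint. Let $H$ arise from $M$ by contracting each of them to a vertex. Then $H$ is finite, $k$-edge-connected and contains $G[A]$. To immerse $H$ in $G$, it remains to represent its dummies and contracted vertices by vertices of $G$.

Let $s$ be a dummy that is still present in $H$. By Claim~\ref{clm_dummy}, $k$ is even and $d_M(s)=k+1$. By (M4) and \eqref{eq_star} the set $B(s)$ meets $U$, so $\omega_s$ lies in the closure of $U$. Lemma~\ref{lem_rays}(iii) with $r=k+1$ extends the trails at $s$ edge-disjointly, inside $G[B(s)]-Z$, to a common vertex. This vertex represents $s$.

Now let $Y$ be a contracted set, and pick $y\in Y$. There are $k$ edge-disjoint $y$--$A$ paths in $M$, and each has exactly one edge in $\delta_M(Y)$. Cut them off after this edge, and direct them away from $y$. At every $v\in Y\setminus\{y\}$ we match the entering edges to the leaving edges. If $v\in S'$, any matching will do. If $v$ is a dummy, take the matching from Lemma~\ref{lem_rays}(ii), together with its connecting paths in $G[B(v)]-Z$. Starting with the $k$ edges leaving $y$ and following the matchings, we obtain $k$ disjoint sequences of edges, which end with the $k$ edges of $\delta_M(Y)$. If $y\in S'$, put $x_Y=y$. If $y$ is a dummy, use Lemma~\ref{lem_rays}(iii) to extend the trails of the $k$ edges leaving $y$ to a common vertex $x_Y\in B(y)$. In either case we have extended the trails $P_e$ with $e\in\delta_M(Y)$ edge-disjointly to $x_Y$, and we let $x_Y$ represent $Y$.

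The extensions for $Y$ use only trails of edges of $M[Y]$ and edges of the graphs $G[B(v)]-Z$ with $v\in Y$. Hence all the extended trails are edge-disjoint. The representing vertices are distinct and the edges of $G[A]$ are unchanged, so $H$ is a $k$-completion of $G[A]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_immersion}]
(b)$\Rightarrow$(a). Let $F$ be a finite subgraph of $G$, and put $A=V(F)$. We may assume that $|A|\geq 2$. We reduce to Proposition~\ref{prop_locfin} in three steps.

First, contract every maximal tight set disjoint from $A$ to a vertex, and call the resulting $k$-edge-connected graph $G_0$. Any vertex of a tight set $Y$ sends $k$ edge-disjoint paths to the complement of $Y$, one through each edge of $\delta(Y)$. So $G_0$ is immersed in $G$ with $F$ unchanged, and it suffices to find a $k$-completion in $G_0$. Call the contracted vertices \emph{small}. They have degree $k$, and all other vertices of $G_0-A$ are $A$-strong. If $k$ is even, then (b) implies that
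\begin{equation}
\label{eq_small}
\text{no set of small vertices has finite odd boundary.}
\end{equation}

Second, starting from $F$, repeat the following countably many times: add $k$ edge-disjoint paths between any two vertices obtained so far, add $k+1$ edge-disjoint paths to $A$ from each of them that is $A$-strong, and add all edges at each of them that is small. The union is a countable $k$-edge-connected subgraph $G_1$ of $G_0$. In $G_1$, every vertex outside $A$ is still small or $A$-strong, and sets of small vertices have the same boundary as in $G_0$.

Third, replace every vertex $v$ of infinite degree in $G_1$ by a ray of copies of $v$, with $k+1$ parallel edges between consecutive copies, and attach the edges at $v$ to distinct copies. Every other vertex is its own only copy. The resulting graph $G_2$ is locally finite. Each of its cuts either separates two copies of a vertex, and then has at least $k+1$ edges, or is a cut of $G_1$. In particular, $G_2$ is $k$-edge-connected. Let $A_2$ be a finite set of copies of vertices in $A$ that includes a copy of each of them and the endvertices of all edges of $F$. By our description of the cuts, every vertex outside $A_2$ is small or $A_2$-strong. So if $k$ is even, \eqref{eq_small} implies \eqref{eq_star} for $G_2$ and $A_2$.

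By Proposition~\ref{prop_locfin}, $G_2[A_2]$ has a $k$-completion in $G_2$. Identify any of its vertices that are copies of the same vertex, and delete loops. This preserves $k$-edge-connectivity, and the paths of the immersion project to edge-disjoint trails in $G_1$. We obtain a $k$-completion of $F$ in $G_1\subseteq G_0$.

(a)$\Rightarrow$(b). Suppose that $k$ is even and that a set $B$ with finite odd boundary violates (b). By Menger's theorem, every vertex of $B$ lies in a tight subset of $B$. By Observation~\ref{obs_tight}, the maximal tight subsets of $B$ partition $B$. Let $F$ consist of the edges in $\delta(B)$ and their endvertices. Suppose that $F$ has a $k$-completion $H$, and let $Z$ be the finite set of edges on its paths $P_e$.

Let $Y$ be a maximal tight subset of $B$. If $Y$ contains no vertex of $H$, then every $P_e$ has an even number of edges in $\delta(Y)$. Otherwise at least $k$ of these paths leave $Y$, and so $\delta(Y)\subseteq Z$. In both cases $|Z\cap\delta(Y)|$ is even. Summing over all $Y$ shows that $|Z\cap\delta(B)|=d(B)$ is even, a contradiction.
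\end{proof}

\section{Non-admissible pairs}
\label{sec_lifting}

We now prove Theorem~\ref{thm_lifting}, whose hypotheses are in force throughout this section. The graph of non-admissible pairs has been analysed in detail in \cite{Assem22,AKP,ORT}, and Lemma~\ref{lem_split} below is a form of the computation for two crossing dangerous sets made there. We need only a small part of that theory, and prove it directly.

Let $W=V(M)\setminus\{s\}$. For $X\subseteq W$, write $a(X)$ for the number of edges between $s$ and $X$, and put $f(X)=d(X)-a(X)$. This is the cut function of $M-s$, so it satisfies \eqref{eq_sub}. A non-empty set $D\subsetneq W$ is \emph{dangerous} if $d(D)\leq k+1$. Lifting $su,sv$ lowers $d(D)$ by $2$ if $u,v\in D$, and leaves it unchanged otherwise. So by Menger's theorem, the pair is non-admissible if and only if some dangerous set contains $u$ and $v$.

Let $\mathcal D$ be the family of all maximal dangerous sets $D$ with $a(D)\geq 2$. Since the non-admissible pairs form a connected graph, $\mathcal D$ is non-empty, and for every $X\subseteq W$ with $0<a(X)<d(s)$,
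\begin{equation}
\label{eq_connected}
\text{there is a $D\in\mathcal D$ with $a(D\cap X)\geq 1$ and $a(D\setminus X)\geq 1$.}
\end{equation}

\begin{lemma}
\label{lem_cover}
The sets in $\mathcal D$ cover $W$.
\end{lemma}

\begin{proof}
Every $D\in\mathcal D$ has $f(D)\leq k-1$. Among the unions $X$ of members of $\mathcal D$ with $f(X)\leq k-1$, choose one with $a(X)$ largest. Suppose that $a(X)<d(s)$, and take $D$ as in \eqref{eq_connected}. Then
\[
f(D)\leq k+1-a(D)\leq k-a(D\cap X)\leq f(D\cap X).
\]
By \eqref{eq_sub} we get $f(X\cup D)\leq f(X)$, contradicting the choice of $X$. So $X$ contains all neighbours of $s$. Then $d(W\setminus X)=f(X)\leq k-1$, and hence $X=W$.
\end{proof}

\begin{lemma}
\label{lem_split}
Every $D\in\mathcal D$ is the union of two tight sets, each containing a neighbour of $s$.
\end{lemma}

\begin{proof}
Every dangerous set $D$ satisfies $k\leq d(W\setminus D)=d(D)+d(s)-2a(D)$, and so
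\begin{equation}
\label{eq_half}
2a(D)\leq d(s)+1.
\end{equation}
In particular $a(D)<d(s)$. Given $D\in\mathcal D$, we therefore find by \eqref{eq_connected} a set $D'\in\mathcal D$ with $a(D\cap D')\geq 1$ and $a(D'\setminus D)\geq 1$. By the maximality of $D$, the set $D\setminus D'$ is non-empty too. Now \eqref{eq_posi} gives
\[
2k+2\geq d(D\setminus D')+d(D'\setminus D)+2a(D\cap D')\geq 2k+2.
\]
Hence $D\setminus D'$ is tight and $a(D\cap D')=1$. As $a(D)\geq 2$, both $D\setminus D'$ and $D\cap D'$ contain a neighbour of $s$.

It remains to show that $D\cap D'$ is tight. By \eqref{eq_sub} it suffices to check that $d(D\cup D')\geq k+2$. If $D\cup D'\neq W$, this follows from the maximality of $D$. Otherwise
\[
d(D\cup D')=d(s)=a(D)+a(D')-1 .
\]
If $d(s)$ were even, the right-hand side would be at most $d(s)-1$ by \eqref{eq_half}. So $d(s)$ is odd, and then our hypothesis gives $d(s)\geq k+2$.
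\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_lifting}]
By Lemma~\ref{lem_cover}, every vertex of $W$ lies in some $D\in\mathcal D$, and hence in one of the two tight sets given by Lemma~\ref{lem_split}.
\end{proof}

\section{The weak linkage problem for infinite graphs}
\label{sec_linkage}

The connectivity predicted by the weak linkage conjecture is always odd, so the obstruction in Theorem~\ref{thm_immersion} does not affect it.

\begin{thm}
For every positive integer $k$ we have $g_\infty(k)=g(k)$. In particular, the weak linkage conjecture for $k$ pairs holds in all graphs if and only if it holds in all finite graphs.
\end{thm}

\begin{proof}
The case $k=1$ is trivial, so let $k\geq 2$, and let $\ell$ be the least odd integer with $\ell\geq k$. We first recall why $g(k)\geq\ell$ \cite{Th80}. Two vertices joined by $k-1$ edges show that $g(k)\geq k$. For even $k$, take a cycle of length $2k$ with every edge replaced by $k/2$ parallel edges, which is $k$-edge-connected. Edge-disjoint paths joining its $k$ antipodal pairs would use all $k^2$ edges. But every vertex has even degree and is an endvertex of exactly one path, which is impossible.

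Together with Theorem~\ref{thm_huck}, applied to $\ell$, this gives
\[
\ell\leq g(k)\leq g_\infty(k)\leq \ell+1 .
\]
So we may assume that $g(k)=\ell$. Let $G$ be any $\ell$-edge-connected graph, and let $k$ pairs of vertices be given. Since $\ell$ is odd, Theorem~\ref{thm_immersion} yields a finite $\ell$-edge-connected graph $H$ that is immersed in $G$ and contains all these vertices. As $g(k)=\ell$, the pairs are joined by edge-disjoint paths in $H$. Replacing every edge $e$ of these paths by $P_e$ gives edge-disjoint trails in $G$, which contain the required paths. Hence $g_\infty(k)=\ell$.
\end{proof}

For example, $g(4)=5$ \cite{HKS,Mader} now gives $g_\infty(4)=5$, where Theorem~\ref{thm_huck} gives the bound~$6$.

\end{document}
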